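\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathfrak{C}}
\newcommand{\cD}{\mathfrak{D}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ldual}[1]{{}^{*}\!#1}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{On pre-cointegrals of comatrix corings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Brzezi\'nski and G\'omez-Torrecillas which carries separability and the Frobenius property from a bimodule to its comatrix coring, and from there to the Sweedler coring of its endomorphism ring. It rests on one observation: the pre-cointegrals of the two corings are parametrised by the same set of maps. The description of comatrix corings by contexts and the converse statements are recovered as well.
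\end{abstract}

\section{Introduction}
Sweedler \cite{Swe} attached a coring $S\ot_BS$ to every ring map $B\to S$. El Kaoutit and G\'omez-Torrecillas \cite{KG} extended this construction to any $(B,A)$-bimodule $M$ that is finitely generated and projective over $A$. Such a bimodule thus has two corings: the {\em comatrix} $A$-coring $\cC=M^*\ot_BM$, and Sweedler's $S$-coring $\cD=S\ot_BS$, where $S=\End_{-A}(M)$. Brzezi\'nski and G\'omez-Torrecillas described comatrix corings by means of contexts \cite[Theorem~2.4]{BG}, and related the properties of $M$, $\cC$ and $\cD$ as follows \cite[Theorems~3.2, 3.5, 3.7]{BG}.

\begin{theorem*}
Let ${}_BM_A$ be a bimodule with $M_A$ finitely generated and projective. Then
\begin{enumerate}[(1)]
\item $M^*$ is separable $\Longleftrightarrow$ $\cC$ is cosplit $\Longrightarrow$ $\cD$ is cosplit;
\item $M$ is separable $\Longrightarrow$ $\cC$ is coseparable $\Longrightarrow$ $\cD$ is coseparable;
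\item $M$ is Frobenius $\Longrightarrow$ $\cC$ is Frobenius $\Longrightarrow$ $\cD$ is Frobenius.
\end{enumerate}
\end{theorem*}

Our aim is to give a simpler proof. In \cite{BG} each of the four implications in (2) and (3) has its own argument. The passage from $\cC$ to $\cD$ is made by a series of computations in iterated tensor products, and the first half of (3) uses the dual ring of $\cC$ together with a criterion for Frobenius corings in terms of that ring. We replace all this by Lemma~\ref{lem.main}, which identifies the pre-cointegrals of $\cC$ with the $B$-bimodule maps
$$
E:S\longrightarrow T=\{t\in S\;|\;t\ot 1=1\ot t \mbox{ in } S\ot_BS\}.
$$
These maps depend only on $B\to S$, and $\cD$ is itself the comatrix coring of ${}_BS_S$. So the same $E$ serves for both corings, and no pre-cointegral identity has to be checked a second time. Each of the four implications then takes a few lines.

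Several ingredients have a history. The ring $T$ is the endomorphism ring of $M$ as a $\cC$-comodule, studied in \cite{KG}. For Sweedler's corings of faithfully flat extensions, the passage from a pre-cointegral to a map $E$ is in \cite[Corollary~3.7]{Brz:str} and \cite[Theorem~2.7]{Brz:tow}. The closest result to our lemma is due to Caenepeel, De Groot and Vercruysse \cite[Section~5]{CDV}, who characterise the coseparability of a comatrix coring by the splitting of $T\to S$. The lemma can be seen as a version of their criterion without normalisation, and this is what lets it handle the Frobenius property too. The map $E$ of a separable bimodule comes from Sugano's theorem \cite{Sug}, and that of a Frobenius bimodule from the endomorphism ring theorem \cite[Theorem~2.5]{Kad}. We construct both directly. The implications from $M$ to $\cC$ were generalised in \cite{BKG,Zar}, and the first half of (3) is also an instance of the relation between two-sided adjoints and Frobenius monoids (cf.\ \cite{Lau}). A quasi-Frobenius analogue of (3) is in \cite{Cas}. None of these results is assumed below.

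Section~2 sets up comatrix corings and treats contexts. Section~3 proves the theorem above, in Theorems~\ref{th.cosplit}, \ref{th.cosep} and \ref{th.Frob}, and ends with the converses, which the proof does not need.
\medskip

\noindent{\bf Notation and preliminaries.} Rings are associative and unital. For a bimodule ${}_BM_A$ we put $M^*=\Hom_{-A}(M,A)$ and $\ldual{M}=\Hom_{B-}(M,B)$. Both are $(A,B)$-bimodules, with $(a\varphi b)(m)=a\varphi(bm)$ and $(afb)(m)=f(ma)b$. For an $A$-bimodule $X$, the set of {\em invariants} is $X^A=\{x\in X\;|\;ax=xa \mbox{ for all } a\in A\}$. An {\em $A$-coring} is an $A$-bimodule $\cC$ with a coassociative $A$-bimodule map $\Delta:\cC\to\cC\ot_A\cC$, written $\Delta(c)=\sum c_{(1)}\ot c_{(2)}$, and an $A$-bilinear counit $\eps:\cC\to A$.

\section{Comatrix corings and their contexts}
Let $M_A$ be finitely generated and projective, with a dual basis $\{e_i,e_i^*\}$, and let $S=\End_{-A}(M)$. A left $B$-action on $M$ is a ring map $B\to S$, not necessarily injective. For $m\in M$ and $\varphi\in M^*$ we write
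$$
\varphi m=\varphi(m)\in A,\qquad m\varphi=[x\mapsto m\varphi(x)]\in S.
$$
These products, and the actions of $A$ and $S$ on $M$ and $M^*$, are all compositions in $\End_{-A}(A\oplus M)$, so brackets can be omitted. The dual basis property reads $\sum_ie_ie_i^*=1_S$. We identify $M\ot_AM^*$ with $S$ through $m\ot\varphi\mapsto m\varphi$, whose inverse is $s\mapsto\sum_ise_i\ot e_i^*$.

For $\cC=M^*\ot_BM$ this gives $\cC\ot_A\cC=M^*\ot_BS\ot_BM$, and the comatrix coring structure is
$$
\Delta(\varphi\ot m)=\sum_i\varphi\ot e_i\ot e_i^*\ot m=\varphi\ot 1_S\ot m,
\qquad \eps(\varphi\ot m)=\varphi m.
$$
In particular $\Delta$ is the same for every dual basis.

The bimodule ${}_BS_S$ has dual $S$, endomorphism ring $S$ and dual basis $\{1,1\}$, and all the products above become the product of $S$. Its comatrix coring is Sweedler's coring $\cD=S\ot_BS$. Anything proved for $\cC$ can therefore be applied to $\cD$.

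The next theorem is \cite[Theorem~2.4]{BG}; its hypothesis is the definition of a {\em comatrix coring context}. The proof is the original one, shortened by transporting the coring structure instead of verifying it.

\begin{theorem}\label{th.context}
Let ${}_AN_B$ and ${}_BM_A$ be any bimodules. Let $\sigma:N\ot_BM\to A$ and $\tau:B\to M\ot_AN$ be bimodule maps such that, with $\tau(1)=\sum_im_i\ot n_i$,
$$
\sum_im_i\sigma(n_i\ot m)=m,\qquad \sum_i\sigma(n\ot m_i)n_i=n
$$
for all $m\in M$, $n\in N$. Then $M_A$ is finitely generated and projective, and $N\cong M^*$ as $(A,B)$-bimodules. Moreover $N\ot_BM$, with coproduct $n\ot m\mapsto n\ot\tau(1)\ot m$ and counit $\sigma$, is an $A$-coring isomorphic to $M^*\ot_BM$.
\end{theorem}
\begin{proof}
Consider the bimodule map $\chi:N\to M^*$, $n\mapsto\sigma(n\ot-)$. By the first identity, $\{m_i,\chi(n_i)\}$ is a dual basis of $M_A$. Hence the $\chi(n_i)$ generate ${}_AM^*$ and $\chi$ is surjective. By the second identity, $\chi$ is injective. Write the coproduct of $M^*\ot_BM$ in this dual basis and pull the coring structure back along the isomorphism $\chi\ot M$. The result is the stated coproduct and counit.
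\end{proof}

\section{Cosplit, coseparable and Frobenius comatrix corings}
In this section ${}_BM_A$ is a bimodule with $M_A$ finitely generated and projective, and $S$, $\cC$, $\cD$ are as above. The bimodule $M$ is {\em separable} if the evaluation $M\ot_A\ldual{M}\to B$ has a $B$-bimodule section. It is {\em Frobenius} if ${}_BM$ is also finitely generated and projective and $M^*\cong\ldual{M}$ as $(A,B)$-bimodules.

\begin{remark}\label{rem.entries}
Multiplying the outer factors by $x\in M$ and $\psi\in M^*$ gives additive maps between $\cC$ and $\cD$,
$$
x(\varphi\ot m)\psi=x\varphi\ot m\psi\in\cD,\qquad \psi(s\ot s')x=\psi s\ot s'x\in\cC.
$$
Since $\sum_ie_ie_i^*=1$, every $u$ in $S$ or in $\cD$ satisfies $u=\sum_{i,k}e_i(e_i^*ue_k)e_k^*$. Thus $u$ is determined by its {\em entries} $\varphi um$, where $\varphi\in M^*$ and $m\in M$.

If $z=\sum_j\varphi_j\ot m_j\in\cC^A$, then $x\ot\psi\mapsto xz\psi$ is a well-defined $S$-bimodule map $S=M\ot_AM^*\to\cD$. Its value at $1$ is therefore an invariant,
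$$
\tilde z=\sum_{i,j}e_i\varphi_j\ot m_je_i^*\in\cD^S.
$$
\end{remark}

A coring is {\em cosplit} if its counit has a bimodule section, that is, if it has an invariant $z$ with $\eps(z)=1$.

\begin{theorem}\label{th.cosplit}
The bimodule ${}_AM^*_B$ is separable if and only if $\cC$ is cosplit. In that case $\cD$ is cosplit.
\end{theorem}
\begin{proof}
The canonical isomorphism $M\cong\Hom_{A-}(M^*,A)$ turns the evaluation map of $M^*$ into the counit of $\cC$, which proves the equivalence. If $z\in\cC^A$ and $\eps(z)=1$, then $\eps(\tilde z)=\sum_ie_i\eps(z)e_i^*=1$.
\end{proof}

\begin{definition}
A {\em pre-cointegral} of an $A$-coring $\cC$ is an $A$-bimodule map $\gamma:\cC\ot_A\cC\to A$ satisfying
\begin{equation}\label{eq.pre}
\sum c_{(1)}\gamma(c_{(2)}\ot c')=\sum\gamma(c\ot c'_{(1)})c'_{(2)}\qquad (c,c'\in\cC).
\end{equation}
It is a {\em cointegral} if $\gamma\circ\Delta=\eps$. Together with $z\in\cC^A$ it forms a {\em reduced Frobenius system} if $\gamma(c\ot z)=\eps(c)=\gamma(z\ot c)$ for all $c\in\cC$. A coring is {\em coseparable} if it has a cointegral, and {\em Frobenius} if it has a reduced Frobenius system.
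\end{definition}

These are the standard forms of the two notions, also used in \cite{BG}. For any coring, the first is equivalent to $\Delta$ having a bicomodule retraction \cite[Theorem~3.5, Corollary~3.6]{Brz:str}. The second is equivalent to the forgetful functor from comodules to modules having isomorphic left and right adjoints \cite{Brz:tow}.

Recall that $T=\{t\in S\;|\;t\ot1=1\ot t\mbox{ in }\cD\}$. This is a $B$-sub-bimodule of $S$ containing the image of $B$, so a bimodule map $S\to B$ gives one $S\to T$, which we denote by the same letter.

\begin{lemma}\label{lem.main}
The pre-cointegrals of $\cC$ are exactly the maps
$$
\gamma_E(\varphi\ot s\ot m)=\varphi E(s)m,
$$
where $E:S\to T$ is a $B$-bimodule map. Furthermore:
\begin{enumerate}[(1)]
\item $\gamma_E$ is a cointegral if and only if $E(1)=1$.
\item For $z=\sum_j\varphi_j\ot m_j\in\cC^A$, the pair $(\gamma_E,z)$ is a reduced Frobenius system if and only if
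\begin{equation}\label{eq.Frob}
\sum_jE(m\varphi_j)m_j=m,\qquad \sum_j\varphi_jE(m_j\varphi)=\varphi\qquad(m\in M,\ \varphi\in M^*).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
A $B$-bimodule map $E:S\to S$ defines an $A$-bimodule map $\gamma_E:M^*\ot_BS\ot_BM\to A$. Every $A$-bimodule map $\gamma$ arises in this way. Indeed, define $E(s)\in S$ by $E(s)m=\sum_ie_i\gamma(e_i^*\ot s\ot m)$. Then $\varphi E(s)m=\gamma(\varphi\ot s\ot m)$, so $E(bsb')$ and $bE(s)b'$ have the same entries and are equal.

For $\gamma=\gamma_E$, $c=\varphi\ot x$, $c'=\psi\ot m$ and $s=x\psi$, the two sides of \eqref{eq.pre} are
$$
\varphi\ot E(s)m\qquad\mbox{and}\qquad\varphi E(s)\ot m.
$$
These are the entries of $1\ot E(s)$ and of $E(s)\ot1$. Since the elements $x\psi$ span $S$, condition \eqref{eq.pre} says precisely that $E(S)\subseteq T$.

Finally, for $c=\varphi\ot m$,
$$
\gamma_E(\Delta(c))=\varphi E(1)m,\quad
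\gamma_E(c\ot z)=\sum_j\varphi E(m\varphi_j)m_j,\quad
\gamma_E(z\ot c)=\sum_j\varphi_jE(m_j\varphi)m.
$$
Comparing with $\eps(c)=\varphi m$ for all $\varphi$ and $m$ gives (1) and (2).
\end{proof}

The bimodules ${}_BM_A$ and ${}_BS_S$ have the same $S$ and the same $T$. So the lemma describes the pre-cointegrals of $\cD$ by the very same maps $E$.

\begin{theorem}\label{th.cosep}
\begin{enumerate}[(1)]
\item If $M$ is separable, then $\cC$ is coseparable.
\item $\cC$ is coseparable if and only if $\cD$ is coseparable.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Choose $\sum_kx_k\ot f_k\in(M\ot_A\ldual{M})^B$ with $\sum_kf_k(x_k)=1$, and put $E(s)=\sum_kf_k(sx_k)\in B$. The map $E$ is left $B$-linear because the $f_k$ are, and right $B$-linear because $\sum_kbx_k\ot f_k=\sum_kx_k\ot f_kb$. As $E(1)=1$, Lemma~\ref{lem.main} applies.

(2) By Lemma~\ref{lem.main}, both statements say that there is a $B$-bimodule map $E:S\to T$ with $E(1)=1$.
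\end{proof}

\begin{theorem}\label{th.Frob}
\begin{enumerate}[(1)]
\item If $M$ is Frobenius, then $\cC$ is Frobenius.
\item If $\cC$ is Frobenius, then $\cD$ is Frobenius.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\theta:M^*\to\ldual{M}$ be a bimodule isomorphism, and define a $B$-bimodule map $E:S=M\ot_AM^*\to B$ by $E(m\varphi)=\theta(\varphi)(m)$. Choose a dual basis $\{m_j,\theta(\varphi_j)\}$ of ${}_BM$. The dual basis expansions of $m$ and of $\theta(\varphi)$ are the two identities \eqref{eq.Frob}. They also show that $z=\sum_j\varphi_j\ot m_j$ is invariant:
$$
az=\sum_{j,k}\varphi_kE(m_ka\varphi_j)\ot m_j=\sum_{j,k}\varphi_k\ot E(m_ka\varphi_j)m_j=za.
$$
So $(\gamma_E,z)$ is a reduced Frobenius system by Lemma~\ref{lem.main}.

(2) Let $E$ and $z$ satisfy \eqref{eq.Frob}. Taking $m=se_i$ and $\varphi=e_i^*s$ there, we get
$$
\sum_{i,j}E(se_i\varphi_j)m_je_i^*=\sum_ise_ie_i^*=s,\qquad
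\sum_{i,j}e_i\varphi_jE(m_je_i^*s)=\sum_ie_ie_i^*s=s.
$$
This is \eqref{eq.Frob} for the bimodule ${}_BS_S$, the same map $E$ and the invariant $\tilde z$.
\end{proof}

This completes the proof of the theorem stated in the Introduction. The lemma also yields converses. Note that $T$ is a subring of $S$, since $tt'\ot1=t\ot t'=1\ot tt'$ for $t,t'\in T$. The first part of the next corollary is a form of the criterion in \cite{CDV}.

\begin{corollary}\label{cor.T}
The coring $\cC$ is coseparable if and only if ${}_TM_A$ is separable. It is Frobenius if and only if ${}_TM_A$ is Frobenius.
\end{corollary}
\begin{proof}
Taking entries of $t\ot1=1\ot t$ gives $\varphi t\ot m=\varphi\ot tm$ for $t\in T$. Hence $\cC=M^*\ot_TM$, and likewise $\cD=S\ot_TS$. Replacing $B$ by $T$ thus changes none of $\cC$, $\cD$, $T$, and we may assume that $B=T$. The ``if'' parts are then contained in Theorems~\ref{th.cosep} and \ref{th.Frob}.

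Conversely, a bimodule map $E:S\to B$ defines a bimodule map $\theta:M^*\to\ldual{M}$ by $\theta(\varphi)(m)=E(m\varphi)$. The composite of $M\ot\theta:S\to M\ot_A\ldual{M}$ with the evaluation is $E$. So if $E(1)=1$, the restriction of $M\ot\theta$ to $B$ is a section of the evaluation. If \eqref{eq.Frob} holds, its first identity makes $\{m_j,\theta(\varphi_j)\}$ a dual basis of ${}_BM$, whence $\theta$ is surjective. Its second identity makes $\theta$ injective.
\end{proof}

In particular we recover \cite[Corollaries~3.6, 3.8]{BG}.

\begin{corollary}
Suppose that $S_B$ or ${}_BS$ is faithfully flat.
\begin{enumerate}[(1)]
\item $M$ is separable $\Longleftrightarrow$ $\cC$ is coseparable $\Longleftrightarrow$ $\cD$ is coseparable.
\item $M$ is Frobenius $\Longleftrightarrow$ $\cC$ is Frobenius.
\item If moreover ${}_BM$ is finitely generated and projective, $\Hom_{S-}(M,S)\cong M^*$ as $(A,B)$-bimodules, and $\cD$ is Frobenius, then $M$ is Frobenius.
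\end{enumerate}
\end{corollary}
\begin{proof}
We first recall why $B\to T$ is bijective. Say $S_B$ is faithfully flat; the other case is symmetric. For every left $B$-module $X$, the map $X\to S\ot_BX$, $x\mapsto1\ot x$, is injective, because multiplication splits it after tensoring with $S$. With $X=B$ we see that $B\subseteq S$. With $X=S/B$ we see that $T=B$, since $1\ot\bar t=t\ot\bar1=0$ for $t\in T$.

Now (1) and (2) follow from Corollary~\ref{cor.T} and Theorem~\ref{th.cosep}. For (3), part (2) applied to ${}_BS_S$ gives $\ldual{S}\cong S$ as $(S,B)$-bimodules. Therefore
$$
\ldual{M}\cong\Hom_{S-}(M,\ldual{S})\cong\Hom_{S-}(M,S)\cong M^*
$$
as $(A,B)$-bimodules.
\end{proof}

\begin{remark}
With no hypothesis other than that $M_A$ is finitely generated and projective, we have shown
$$
\begin{array}{ccccccc}
&&M^*\mbox{ separable}&\Leftrightarrow&\cC\mbox{ cosplit}&\Rightarrow&\cD\mbox{ cosplit},\\[2pt]
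{}_BM_A\mbox{ separable}&\Rightarrow&{}_TM_A\mbox{ separable}&\Leftrightarrow&\cC\mbox{ coseparable}&\Leftrightarrow&\cD\mbox{ coseparable},\\[2pt]
{}_BM_A\mbox{ Frobenius}&\Rightarrow&{}_TM_A\mbox{ Frobenius}&\Leftrightarrow&\cC\mbox{ Frobenius}&\Rightarrow&\cD\mbox{ Frobenius}.
\end{array}
$$
None of the four one-way arrows can be reversed. For the two on the left, take $B=\mathbb{Z}$ and $M=A=\mathbb{Q}$. Then $T=\mathbb{Q}$, while $\Hom_{\mathbb{Z}}(M,\mathbb{Z})=0$. For the two on the right, let $B$ be a field, $A$ the algebra of upper triangular $2\times2$ matrices over $B$, and $M$ its first row. Then $\cD=S=T=B$, so $\cD$ is cosplit and Frobenius. However, $\eps(\cC)$ is the first row of $A$, so $\cC$ is not cosplit. Also $\dim M^*=1$ and $\dim\ldual{M}=2$, so $\cC$ is not Frobenius.
\end{remark}

\end{document}
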